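\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=620pt]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fh}{\widehat{F}_n}
\newcommand{\pred}{\hat{y}_{n+1}}
\newcommand{\predl}[1]{\hat{y}_{n+1}^{\backslash #1}}
\newcommand{\Q}[2]{\mathcal{Q}_{#1}^{#2}}
\newcommand{\nd}[1]{\|#1\|_{\delta}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the conditional validity of cross-validation under algorithmic stability}
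\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{ALS} proved that slightly inflated prediction intervals based on cross-validation (CV) are asymptotically conservative given the training data, uniformly over all nominal levels, if the algorithm is stable and the prediction error is stochastically bounded. We give a short, self-contained proof of their theorem. If a few training observations are overwritten by fresh ones, the fitted predictor hardly changes and the overwritten observations become a hold-out sample. The theorem then follows from the triangle inequality and the Glivenko--Cantelli theorem. The argument also shows that stochastic boundedness is not needed, that a fixed number of large folds is admissible, and that the same conclusions hold for CV+.
\end{abstract}

\section{Introduction}
A fitted predictor is applied many times, but the sample behind it is drawn only once. What matters about a prediction interval is therefore its coverage probability \emph{conditional} on that sample. Under sample splitting this quantity is easy to control, because the held-out residuals are independent and identically distributed (i.i.d.) given the fitted predictor (cf.\ \citealp{Vovk}). In this paper we reduce cross-validation with a stable algorithm to that elementary situation.

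\subsection{Background}
\citet{SL} established the asymptotic conditional validity of CV intervals for stable algorithms and continuously distributed responses. \citet{ALS} extended this to arbitrary responses, at the cost of an arbitrarily small inflation of the intervals, and made it uniform in the nominal level. Their main result is Theorem~3.2 in that reference, with Theorem~A.4\,b) as its $k$-fold version. It allows non-symmetric algorithms and a distribution that changes with the sample size.

The only proof of this result known to us is the original one. It starts from a modification of a second-moment inequality of \citet{SL}, of the kind developed by \citet{RW}, \citet{DW} and \citet{BE}. This inequality controls the distribution function of the residuals at a single threshold. It is then integrated over a bounded range of thresholds, and the remaining tails are handled by stochastic boundedness. Finally, the resulting $L_2$ bound is converted into a bound on a new distance, the L\'evy gauge, and from there into statements on quantiles. \citet{Amann} also uses the L\'evy gauge and a boundedness condition to treat full conformal prediction.

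The work closest to ours in method is \citet{LB}, who study the Jackknife+ of \citet{BCRT} for symmetric algorithms at a given nominal level. They enlarge the sample by $m$ observations, use concentration on these, and let $m$ grow slowly. This calls for stability at sample sizes beyond $n$, which may fail if the distribution depends on $n$ (cf.\ Lemma~B.7 in \citealp{ALS}). Section~4 of \citet{LB} also considers swap-stability, in which observations are replaced rather than added. The plan of perturbing $m$ observations at once, and of paying for them one at a time, is taken from that paper. Replacing an observation by an independent copy is a standard device in the stability literature (cf.\ \citealp{BE}), and bounding an average through its subsample averages goes back at least to \citet{Hoeffding}.

\subsection{Our contributions}
The \emph{first} and main contribution is a simpler proof of the theorem of \citet{ALS}. We treat the replaced observations as a hold-out sample and compare distribution functions in a norm, so that the comparison can be averaged over subsamples. The bound is uniform in the threshold from the start. Hence no second-moment inequality for CV, no truncation of the range of thresholds and no L\'evy gauge are needed. The only outside ingredient for CV is a distribution-free Glivenko--Cantelli bound for i.i.d.\ data, and Remark~\ref{rem:GC} proves a version that suffices for the theorem.

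\emph{Secondly}, the proof gives more than the original statement. The prediction error need not be stochastically bounded, and the number of folds may stay fixed if the folds grow.

\emph{Thirdly}, one further paragraph yields the same guarantees for the Jackknife+ and CV+, without a separate equivalence theorem.

\subsection{Organization of the paper}
Section~\ref{sec:setting} fixes the setting. Sections~\ref{sec:jack} and~\ref{sec:plus} state the results for the Jackknife and the Jackknife+, and Section~\ref{sec:nec} comments on the assumptions. Appendix~\ref{sec:CV} contains the statements for general folds and a finite sample bound. All proofs are given in Appendix~\ref{sec:proofs}; its core is Lemma~\ref{lem:key}.

\section{Setting}\label{sec:setting}
The framework is that of \citet{ALS}.

\subsection{The data}
For each $n\ge2$, let $z_i=(y_i,x_i)$, $1\le i\le n+1$, be i.i.d.\ with law $\mathcal P_n$ on $\R\times\R^{p_n}$. Both $\mathcal P_n$ and $p_n$ may vary arbitrarily with $n$. The training data are $T_n=(z_1,\dots,z_n)$, and $y_{n+1}$ is to be predicted from $x_{n+1}$.

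\subsection{The prediction algorithm}
An algorithm assigns a real number $\mathcal A(x,T)$ to a feature vector $x$ and an ordered data set $T$. It is Borel measurable for each dimension and sample size, and it need not be symmetric in the entries of $T$. For $K\subset\{1,\dots,n\}$, let $T_n^{\backslash K}$ be $T_n$ with the entries in $K$ deleted. We put
\[
\pred=\mathcal A(x_{n+1},T_n),\qquad \hat y_l^{\backslash K}=\mathcal A(x_l,T_n^{\backslash K}),
\]
and write $\backslash i$ for $\backslash\{i\}$.

\subsection{The goal}
We compare the conditional coverage probability $\P(y_{n+1}\in PI\mid T_n)$ of an interval $PI$ with its nominal level. Conditional probabilities given $T_n$ are always computed by integrating over $z_{n+1}$ with $T_n$ fixed. For discrete data, one can only expect one-sided comparisons. Two-sided ones are obtained under the following condition.

\begin{definition}[Assumption \textbf{CC}]
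Assumption \textbf{CC} holds if, for every $n$, the law of $y_{n+1}$ given $x_{n+1}$ almost surely has a Lebesgue density with finite supremum $B_n=B_n(x_{n+1})$, and the sequence $(B_n)$ is stochastically bounded.
\end{definition}

\subsection{Notation}
For a distribution function (cdf) $G$, we write $G(t-)$ for its left limit and set $G(-\infty)=G((-\infty)-)=0$. Its quantiles are $\Q{\alpha}{G}=\inf\{t\in\R:G(t)\ge\alpha\}$, so that $\Q{0}{G}=-\infty$. An interval $[a,b]$ with $a>b$ is empty. The prediction error and its conditional cdf are
\[
e=y_{n+1}-\pred,\qquad F_n(t)=\P(e\le t\mid T_n).
\]

\section{Asymptotic validity of the Jackknife}\label{sec:jack}
Let $\Fh$ be the empirical cdf of the leave-one-out residuals $\hat u_i=y_i-\hat y_i^{\backslash i}$, $1\le i\le n$. For $0\le\alpha_1\le\alpha_2\le1$ and $\gamma\in\R$, the Jackknife interval with nominal level $\alpha_2-\alpha_1$ is
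\begin{equation}\label{eq:PI}
PI_{\alpha_1,\alpha_2}(\gamma)=\pred+\big[\Q{\alpha_1}{\Fh}-\gamma,\ \Q{\alpha_2}{\Fh}+\gamma\big].
\end{equation}
It is inflated for $\gamma>0$ and shrunken for $\gamma<0$. Its conditional coverage probability is denoted by
\[
c_{\alpha_1,\alpha_2}(\gamma)=\P\big(y_{n+1}\in PI_{\alpha_1,\alpha_2}(\gamma)\mid T_n\big).
\]

\begin{definition}[Stability]
The predictor is stable if $\frac1n\sum_{i=1}^n\P(|\pred-\predl{i}|\ge\epsilon)\to0$ for every $\epsilon>0$.
\end{definition}

\begin{theorem}[Conditional coverage of the Jackknife]\label{thm:jack}
Let the predictor be stable, and let suprema and infima range over $0\le\alpha_1\le\alpha_2\le1$.
\begin{enumerate}[label=(\roman*)]
\item \emph{General case:} For all $\delta>0$ and $\epsilon>0$,
\begin{align*}
\lim_{n\to\infty}\P\Big(\inf\big[c_{\alpha_1,\alpha_2}(\delta)-(\alpha_2-\alpha_1)\big]\ge-\epsilon\Big)&=1,\\
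\lim_{n\to\infty}\P\Big(\sup\big[c_{\alpha_1,\alpha_2}(-\delta)-(\alpha_2-\alpha_1)\big]\le\epsilon\Big)&=1.
\end{align*}
\item \emph{Continuous case:} Under Assumption \textbf{CC},
\[
\lim_{n\to\infty}\E\Big(\sup\big|c_{\alpha_1,\alpha_2}(0)-(\alpha_2-\alpha_1)\big|\Big)=0.
\]
\end{enumerate}
\end{theorem}

This is Theorem~3.2 of \citet{ALS} without the hypothesis that $e$ is stochastically bounded.

\begin{remark}[Idea of the proof]
Take a set $S$ of $m$ indices, overwrite the observations in $S$ by fresh ones, and refit. For a stable algorithm and fixed $m$, the refitted predictor is close to the original one at $x_{n+1}$. At $x_i$, $i\in S$, it is close to the $i$-th leave-one-out predictor, since neither of the two has seen $z_i$. So the leave-one-out residuals in $S$ are nearly the hold-out residuals of a \emph{single} predictor, and their empirical cdf is close to $F_n$ when $m$ is large. Averaging over $S$ gives the same for $\Fh$.
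\end{remark}

\section{Asymptotic validity of the Jackknife+}\label{sec:plus}
Let $\Fh^+$ be the empirical cdf of the values $\hat u_i+\predl{i}-\pred$, $1\le i\le n$. Using $\Fh^+$ in place of $\Fh$ in \eqref{eq:PI} gives the Jackknife+ interval in the form considered by \citet{ALS}. Its endpoints are quantiles of the values $\predl{i}+\hat u_i$, moved outwards by $\gamma$.

\begin{theorem}[Conditional coverage of the Jackknife+]\label{thm:plus}
If the predictor is stable, both parts of Theorem~\ref{thm:jack} hold for the Jackknife+ intervals.
\end{theorem}

Theorem~\ref{thm:plus} contains Corollary~4.2 of \citet{ALS}. Their Theorem~4.1 says that, under stability, the Jackknife has these guarantees if and only if the Jackknife+ has them. This follows as well, since both methods have them.

\section{Necessity of the assumptions}\label{sec:nec}
\subsection{On stochastic boundedness}
By Proposition~5.1 of \citet{ALS}, if $e$ is not stochastically bounded, then conservative intervals of high nominal level that contain $\pred$ have unbounded expected length. Theorem~\ref{thm:jack} is consistent with this. Such intervals are long, but their coverage is still correct.

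\subsection{On stability}
Stability cannot be omitted. Without it, even the marginal coverage probability of the Jackknife can be zero (cf.\ Theorem~2 in \citealp{BCRT}). We refer to Section~5.2 of \citet{ALS} for converse results under moment conditions.

\section{Summary}
For a stable algorithm, a small set of CV residuals behaves like a set of hold-out residuals, and the empirical cdf of all residuals is an average over such sets. These two facts give the uniform conditional coverage guarantees for CV and CV+, with no condition on the size of the prediction error.

\appendix
\section{Cross-validation and CV+}\label{sec:CV}
\subsection{Definitions}
Let $K_1,\dots,K_k$ be a non-random partition of $\{1,\dots,n\}$ into $k=k_n\ge2$ nonempty folds, and let $K(i)$ be the fold containing $i$. Put
\[
\hat u_i=y_i-\hat y_i^{\backslash K(i)},\qquad w_i=\frac1{k|K(i)|},\qquad N_n=k\min_j|K_j|=\frac{1}{\max_i w_i}.
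\]
The weights $w_i$ sum to one. We have $N_n\ge k$, and $N_n=n$ for folds of equal size. From now on,
\[
\Fh(t)=\sum_{i=1}^nw_i\one\{\hat u_i\le t\},\qquad
\Fh^+(t)=\sum_{i=1}^nw_i\one\{\hat u_i+\predl{K(i)}-\pred\le t\}.
\]
The CV intervals are given by \eqref{eq:PI}, and the CV+ intervals by \eqref{eq:PI} with $\Fh^+$ in place of $\Fh$. Singleton folds give back the Jackknife and the Jackknife+.

\begin{definition}[Stability for general folds]\label{def:stab}
The predictor is stable with respect to the folds if $\frac1k\sum_{j=1}^k\P(|\pred-\predl{K_j}|\ge\epsilon)\to0$ for every $\epsilon>0$.
\end{definition}

For $\delta>0$ we use the metric $d(s,t)=\min(1,|s-t|/\delta)$ on $\R$ and set
\[
b_i=\E\, d\big(\pred,\predl{K(i)}\big),\qquad
\beta_n(\delta)=\sum_{i=1}^nw_ib_i=\frac1k\sum_{j=1}^k\E\, d\big(\pred,\predl{K_j}\big).
\]
Since $d(s,t)\le\epsilon/\delta+\one\{|s-t|\ge\epsilon\}$, stability implies $\beta_n(\delta)\to0$ for every $\delta>0$.

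For $\delta\ge0$, the worst coverage error of CV is\footnote{The quantiles of $\Fh$ and $\Fh^+$ can jump only at levels $\alpha$ that are sums of some of the weights $w_i$. These levels form a finite non-random set, so all suprema over $(\alpha_1,\alpha_2)$ reduce to finite maxima and are measurable.}
\[
\Delta_n(\delta)=\sup_{0\le\alpha_1\le\alpha_2\le1}\max\big\{(\alpha_2-\alpha_1)-c_{\alpha_1,\alpha_2}(\delta),\ c_{\alpha_1,\alpha_2}(-\delta)-(\alpha_2-\alpha_1)\big\}\ \ge0.
\]
Note that $\Delta_n(0)$ is the supremum in Theorem~\ref{thm:jack}\,(ii). We write $c^+_{\alpha_1,\alpha_2}$ and $\Delta_n^+$ for the corresponding quantities of CV+.

\subsection{Finite sample results for CV and CV+}
\begin{proposition}\label{prop:finite}
For every $\delta>0$ and every integer $1\le m\le N_n$,
\begin{align}
\E\,\Delta_n(\delta)&\le10m\beta_n(\delta)+2m^{-1/2},\label{eq:finCV}\\
\E\,\Delta_n^+(\delta)&\le10m\beta_n(\delta)+2m^{-1/2}+3\sqrt{\beta_n(\delta)}.\label{eq:finCVp}
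\end{align}
\end{proposition}

The choice $m=\min(N_n,\lceil\beta_n(\delta)^{-2/3}\rceil)$ gives $\E\,\Delta_n(\delta)\le22\beta_n(\delta)^{1/3}+2N_n^{-1/2}$. This bound does not supersede Proposition~A.2 of \citet{ALS}. Their bound involves a square root of the instability where ours has a cube root, but it also depends on the tail or the first moment of $e$.

\subsection{Asymptotics for CV and CV+}
\begin{theorem}\label{thm:CV}
Let the predictor be stable in the sense of Definition~\ref{def:stab}, and let $N_n\to\infty$. Then both parts of Theorem~\ref{thm:jack} hold for CV and for CV+.
\end{theorem}

Theorems~\ref{thm:jack} and~\ref{thm:plus} are the case of singleton folds. Because $N_n\ge k_n$, Theorem~\ref{thm:CV} also contains Theorem~A.4\,b) and Corollary~A.7 of \citet{ALS}, where $k_n\to\infty$ and stochastic boundedness are assumed.

\begin{remark}
The condition $N_n\to\infty$ cannot be weakened. Suppose $N_n\le N$ along a subsequence, let $\mathcal A\equiv0$, and let $y_i$ be uniform on $[0,1]$. Then $\Fh$ has a jump of height at least $1/N$, so two levels with $\alpha_2-\alpha_1=1/(2N)$ share the same quantile. Hence $\Delta_n(\delta)\ge1/(2N)-2\delta$ along the subsequence, through undercoverage of the inflated interval.
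\end{remark}

\section{Proofs for Appendix~\ref{sec:CV}}\label{sec:proofs}
\subsection{Auxiliary lemmas}
Fix $\delta>0$ and write $\beta=\beta_n(\delta)$. For a bounded measurable function $H$ on $\R$, let
\[
\nd{H}=\sup_{t\in\R}\Big|\frac1\delta\int_t^{t+\delta}H(s)\,ds\Big|.
\]
This is the supremum norm of a moving average of $H$. It is therefore a seminorm, and $\nd H\le\|H\|_\infty$.

\begin{lemma}\label{lem:norm}
Let $F$ and $G$ be cdfs.
\begin{enumerate}[label=\alph*)]
\item If $X\sim F$ and $Y\sim G$ are defined on one probability space, then $\nd{F-G}\le\E\,d(X,Y)$.
\item If $G$ has finite support, $\alpha\in[0,1]$ and $q=\Q{\alpha}{G}$, then
\[
F(q-\delta)-\nd{F-G}\ \le\ \alpha\ \le\ F((q+\delta)-)+\nd{F-G}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) The function $s\mapsto|\one\{X\le s\}-\one\{Y\le s\}|$ is the indicator of an interval of length $|X-Y|$. Its average over any window of length $\delta$ is at most $d(X,Y)$. Now take expectations.

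b) The case $\alpha=0$ is trivial, and otherwise $q$ is finite. On $(q-\delta,q)$ we have $F-G\ge F(q-\delta)-\alpha$. On $(q,q+\delta)$ we have $G-F\ge\alpha-F((q+\delta)-)$. Average over these two windows.
\end{proof}

Let $G_m$ be the empirical cdf of $m$ i.i.d.\ draws from an arbitrary cdf $G$. The Dvoretzky--Kiefer--Wolfowitz inequality, in the form of \citet{Massart}, states that $\P(\|G_m-G\|_\infty>t)\le2\exp(-2mt^2)$ for all $t>0$. Integration gives $\E\|G_m-G\|_\infty^2\le1/m$, and hence
\begin{equation}\label{eq:GC}
\E\|G_m-G\|_\infty\le m^{-1/2}.
\end{equation}

\begin{remark}\label{rem:GC}
For Theorem~\ref{thm:CV}, any null sequence not depending on $G$ may replace $m^{-1/2}$ in \eqref{eq:GC}, and the textbook Glivenko--Cantelli argument provides one. Write $G_m=H_m\circ G$, where $H_m$ is the empirical cdf of a uniform sample. By monotonicity, $\|G_m-G\|_\infty\le1/L+\max_{1\le l\le L}|H_m(l/L)-l/L|$ for every integer $L\ge 1$. Each of the $L$ differences has second moment at most $1/(4m)$, so the expectation is at most $1/L+\sqrt{L/(4m)}$. Take $L=\lceil m^{1/3}\rceil$.
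\end{remark}

\begin{lemma}\label{lem:key}
For every integer $1\le m\le N_n$, we have $\E\nd{\Fh-F_n}\le5m\beta+m^{-1/2}$.
\end{lemma}

\begin{proof}
Fix a set $S$ of $m$ training indices and put $b_S=\sum_{i\in S}b_i$. Let $T'$ arise from $T_n$ by overwriting each $z_i$, $i\in S$, with a fresh independent draw from $\mathcal P_n$. Write $\hat y_l'=\mathcal A(x_l,T')$.

Carry out the replacements one at a time. The data sets just before and just after replacing $z_i$ are both distributed like $T_n$ and independent of $x_{n+1}$. They coincide once the fold $K(i)$ is deleted. So each of the two predictions at $x_{n+1}$ has expected $d$-distance $b_i$ from one and the same leave-fold-out prediction. The triangle inequality gives
\begin{equation}\label{eq:test}
\E\,d(\pred,\hat y_{n+1}')\le2b_S.
\end{equation}
For $i\in S$, neither $x_i$ nor $x_{n+1}$ enters the pair $(T_n^{\backslash K(i)},T')$. Each is therefore independent of that pair, and they have the same law. Thus
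\begin{equation}\label{eq:train}
\E\,d\big(\hat y_i^{\backslash K(i)},\hat y_i'\big)=\E\,d\big(\predl{K(i)},\hat y_{n+1}'\big)\le b_i+2b_S\le3b_S.
\end{equation}

Let $\widehat F_S$ and $\widehat F_S'$ be the unweighted empirical cdfs of $(\hat u_i)_{i\in S}$ and $(y_i-\hat y_i')_{i\in S}$, and let $F'$ be the cdf of $y_{n+1}-\hat y_{n+1}'$ given $T'$. We have three bounds.
\begin{itemize}
\item $\E\nd{\widehat F_S-\widehat F_S'}\le3b_S$. This follows from \eqref{eq:train} and Lemma~\ref{lem:norm}\,a), applied with the data fixed and an index drawn uniformly from $S$.
\item $\E\nd{\widehat F_S'-F'}\le m^{-1/2}$. This is \eqref{eq:GC}, because given $T'$ the values $y_i-\hat y_i'$, $i\in S$, are i.i.d.\ with cdf $F'$.
\item $\E\nd{F'-F_n}\le2b_S$. This follows from \eqref{eq:test} and Lemma~\ref{lem:norm}\,a), applied with $(T_n,T')$ fixed and $z_{n+1}$ random.
\end{itemize}
Adding them, we obtain for every $S$ that
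\begin{equation}\label{eq:block}
\E\nd{\widehat F_S-F_n}\le5b_S+m^{-1/2}.
\end{equation}

It remains to average over $S$. Choose a non-random distribution $\pi$ on the sets of size $m$ with $\sum_{S\ni i}\pi(S)=mw_i$ for all $i$. For the Jackknife, the uniform distribution will do. In general, use systematic sampling \citep{Madow}: tile $[0,m)$ by half-open intervals of lengths $mw_i\le1$, draw $V$ uniformly from $[0,1)$, and select the intervals containing $V,V+1,\dots,V+m-1$. Then
\[
\Fh=\sum_S\pi(S)\widehat F_S\qquad\text{and}\qquad\sum_S\pi(S)b_S=m\beta,
\]
so the claim follows from \eqref{eq:block} and the triangle inequality.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Proposition~\ref{prop:finite} for CV]
Let $D=\nd{\Fh-F_n}$ and $q_l=\Q{\alpha_l}{\Fh}$ for $l=1,2$. By Lemma~\ref{lem:norm}\,b),
\begin{align*}
c_{\alpha_1,\alpha_2}(\delta)&\ge F_n((q_2+\delta)-)-F_n(q_1-\delta)\ge\alpha_2-\alpha_1-2D,\\
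c_{\alpha_1,\alpha_2}(-\delta)&=\max\big\{0,\ F_n(q_2-\delta)-F_n((q_1+\delta)-)\big\}\le\alpha_2-\alpha_1+2D.
\end{align*}
Hence $\Delta_n(\delta)\le2D$, and Lemma~\ref{lem:key} gives \eqref{eq:finCV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CV} for CV, and of Theorem~\ref{thm:jack}]
Fix $\delta>0$ and $m$. Since $\beta_n(\delta)\to0$ and $N_n\to\infty$, \eqref{eq:finCV} gives $\limsup_n\E\,\Delta_n(\delta)\le2m^{-1/2}$. As $m$ is arbitrary, $\E\,\Delta_n(\delta)\to0$. Part (i) follows by Markov's inequality.

For part (ii), note that the interval with $\gamma=\delta$ or $\gamma=-\delta$ differs from the one with $\gamma=0$ only within two intervals of length $\delta$. Their positions depend only on $(T_n,x_{n+1})$. Under Assumption \textbf{CC}, each of them therefore contains $y_{n+1}$ with conditional probability at most $\E\min(1,\delta B_n)$. Hence, for every $M>0$,
\[
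\Delta_n(0)\le\Delta_n(\delta)+2\delta M+2\sup_{l}\P(B_l>M).
\]
Take expectations and let $n\to\infty$, then $\delta\to0$, and then $M\to\infty$.
\end{proof}

This completes the proof of the main theorem. For CV+ one more step is needed, because the quantiles of $\Fh^+$ depend on $x_{n+1}$.

\begin{proof}[Proof of Proposition~\ref{prop:finite} and Theorem~\ref{thm:CV} for CV+, and of Theorem~\ref{thm:plus}]
Let $D$ be as above and $\eta=\sum_iw_i\,d(\pred,\predl{K(i)})$, so that $\E\,\eta=\beta$. Lemma~\ref{lem:norm}\,a), applied to an index drawn with probabilities $w_i$, gives $\nd{\Fh^+-\Fh}\le\eta$. Fix $\epsilon>0$ and put $R=D+\epsilon$, which is a function of $T_n$. On the event $\{\eta\le\epsilon\}$ we then have $\nd{\Fh^+-F_n}\le R$.

Let $V$ be uniform on $[0,1]$ and independent of the data, and put $U=(1-V)F_n(e-)+VF_n(e)$. This is the distributional transform of $e$: given $T_n$, it is uniform on $[0,1]$ (cf.\ \citealp{Rue}), and $F_n(e-)\le U\le F_n(e)$. With $q_l=\Q{\alpha_l}{\Fh^+}$, Lemma~\ref{lem:norm}\,b) shows that on $\{\eta\le\epsilon\}$
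\begin{align*}
e\notin[q_1-\delta,q_2+\delta]\quad&\Longrightarrow\quad U\le\alpha_1+R\ \text{ or }\ U\ge\alpha_2-R,\\
e\in[q_1+\delta,q_2-\delta]\quad&\Longrightarrow\quad\alpha_1-R\le U\le\alpha_2+R.
\end{align*}
Taking probabilities given $T_n$ yields $\Delta_n^+(\delta)\le2R+\P(\eta>\epsilon\mid T_n)$. By Markov's inequality,
\[
\E\,\Delta_n^+(\delta)\le2\,\E D+2\epsilon+\beta/\epsilon.
\]
The infimum of $2\epsilon+\beta/\epsilon$ over $\epsilon>0$ is at most $3\sqrt\beta$, so Lemma~\ref{lem:key} gives \eqref{eq:finCVp}. The preceding proof now applies verbatim, with $\Delta_n^+$ and \eqref{eq:finCVp} in place of $\Delta_n$ and \eqref{eq:finCV}.
\end{proof}

\end{document}
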